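# Screening a flexibly inattentive and privately informed receiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender offers a menu of signals to a receiver who privately knows her outside option and chooses, at a cost, what to learn from the signal she selects. With such flexible attention, a menu generally cannot be replaced by one signal. We characterize optimal menus for every density of the outside option. A *window* is the most informative signal whose posterior means lie in a given interval. Every menu is equivalent to an ordered menu of windows. If the density has $n$ peaks, then $n$ windows are optimal among all menus, and if it has one peak, a single upper censorship is optimal. Screening multiplies the sender's payoff by at most $n$, and this bound is tight. The results cover the Shannon cost of processing messages, every monotone cost of posterior means, and a class of continuous-action problems.

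*Keywords:* Persuasion; Rational Inattention; Screening; Censorship; Total Positivity.

*JEL codes:* D82, D83, D91.

## 1 Introduction

A reader who is offered several news sources decides which one to follow, whether to open it, and how carefully to read it. The provider observes neither her preferences nor her attention. This paper asks which sources he should offer in order to influence her action, and how many he needs.

The answer is known when the reader absorbs all or none of a signal. Kolotilin, Mylovanov, Zapechelnyuk, and Li (2017; henceforth KMZL) show that, with costless attention, a menu of signals achieves no more than a single signal. Dall'Ara (2024) extends this equivalence to a receiver who pays for the probability of seeing the signal. He also shows that pooling high states is optimal if her outside option has a single-peaked density. Optimal signals are also known when attention is flexible and the sender knows the receiver's preferences (Wei, 2021; Bloedel and Segal, 2021). To our knowledge, the problem with both flexible attention and private information has remained unsolved.

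The difficulty is that the equivalence fails. Its proof merges a menu into the least informative signal that dominates every item. A receiver with flexible attention can use the merged signal to assemble a decision rule that no single item allows. The sender therefore faces a screening problem in which the allocations are signals and the receiver can both misreport and garble.

We solve this problem by adding flexible information processing to the model of Dall'Ara (2024). The solution uses a two-parameter family of signals. The *window* $[\ell,h]$ is the most informative signal whose posterior means lie between $\ell$ and $h$. It either pools both tails and reveals the states between them, or has only two messages. We obtain three results.

1. Every menu is equivalent to an ordered menu of windows, in which more skeptical receivers choose higher windows (Theorem 1).
2. If the density of the outside option has $n$ peaks, then $n$ windows are optimal among all menus. With one peak, a single upper censorship is optimal, even though the equivalence fails (Theorem 2).
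3. The best menu yields at most $n$ times as much as the best single signal, and the factor $n$ cannot be lowered (Theorem 3). An arbitrarily small Shannon cost can make screening strictly valuable (Proposition 2 and Example 1).

The argument does not solve the receiver's attention problem. It uses only the fact that processing information cannot create new crossings between the values of two signals. From this fact, a fixed-point argument produces one window that raises the utility of a given interval of types and does not raise that of any other type. The sender wants such a change wherever the density is rising, which gives one window per peak.

**Related literature.** We work in the persuasion framework of Kamenica and Gentzkow (2011). The envelope representation of the sender's payoff comes from KMZL and Dall'Ara (2024). So does the single-crossing property of upper censorships, versions of which also appear in Romanyuk and Smolin (2019). Signals that pool both tails appear in Kolotilin (2018). Our use of windows is in the spirit of the extremal representations of Karlin and Studden (1966). Kolotilin, Mylovanov, and Zapechelnyuk (2022) and Feng, Ho, Tang, and Wei (2026) establish the optimality of censorship among single signals when the response to each message is exogenous. Here that response depends on the whole signal, and the sender can offer menus.

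Guo and Shmaya (2019) show that screening has no value in a monotone binary-action model with correlated types. Candogan and Strack (2023) show that, with many actions and finitely many types, screening can multiply the sender's payoff by the number of types. Both papers assume costless attention. In Theorem 3, the gain comes from attention costs alone.

**Outline.** Section 2 presents the model, and Section 3 studies Receiver. Section 4 reduces mechanisms to windows, and Section 5 characterizes optimal mechanisms. Section 6 discusses the assumptions. Proofs are in Appendix B.

## 2 Model

### 2.1 Players, actions, and payoffs

The players are Sender (he) and Receiver (she). The state $\theta\in[0,1]$ has a nondegenerate prior with mean $x_0$. Receiver takes an action $a\in\{0,1\}$ and obtains $a(\theta-c)$, less her attention costs. In one application, $a\in[0,1]$. Sender obtains $a$.

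Receiver privately knows her type $(c,\lambda)\in\mathbb R\times[0,1]$, which is independent of $\theta$. The attention type $\lambda$ has distribution $G$, and the outside option $c$ has conditional density $g(\cdot|\lambda)$. Effort $e\in[0,1]$ costs $\lambda k(e)$, for a continuous function $k$. We say that *effort is free* if $\lambda=0$ almost surely.

### 2.2 Information policies

The *information policy* of a signal with posterior mean $X$ is the function $I(x)=\mathbb E(x-X)_+$ on $\mathbb R$. Let $\underline I(x)=(x-x_0)_+$ and $\overline I(x)=\mathbb E(x-\theta)_+$. The set of information policies is
$$\mathcal I=\{I \text{ convex}\mid \underline I\le I\le\overline I\},$$
and the garblings of a signal with policy $I$ induce exactly the policies $K\in\mathcal I$ with $K\le I$ (Gentzkow and Kamenica, 2016; Kolotilin, 2018). Policies are 1-Lipschitz and equal $\underline I$ outside $(0,1)$. Hence $\mathcal I$ is compact in the supremum norm $\|\cdot\|$.

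### 2.3 Attention and timing

An *attention technology* assigns to each $I\in\mathcal I$ an upper semicontinuous function $S_I\colon[0,1]\to\mathbb R$. The number $S_I(P)$ is the largest value of $\mathbb E[a\theta]$, net of processing costs, that Receiver can obtain from $I$ subject to $\mathbb E[a]=P$. The value of $I$ at outside option $c$ is
$$V_I(c)=\max_{P\in[0,1]}\{S_I(P)-cP\}.$$
Our results apply to the following two families.

**Technology A (costs of posterior means).** Receiver garbles $I$ to any $K\le I$, pays $C(K)$, and acts on what she learns. The cost $C\colon\mathcal I\to[0,\infty]$ is nondecreasing and lower semicontinuous, with $C(\underline I)=0$. It need not be convex.

This family includes capacity constraints on $K$ and the costs studied by Ravid, Roesler, and Szentes (2022) and Mensch and Malik (2023). With two states, it includes every lower semicontinuous, Blackwell-monotone cost, such as that of Wei (2021) or the reduction in the entropy of the state. The case $C\equiv0$ is the model of Dall'Ara (2024).

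**Technology B (costs of responding to messages).** Receiver chooses $\alpha\in[0,1]$ as a function of Sender's message and obtains
$$\mathbb E[\alpha(\theta-c)-\gamma(\alpha)]+w(\mathbb E[\alpha]).$$
Her expected action is $\mathbb E[\alpha]$. The functions $\gamma$ and $w$ are continuous, and $\gamma$ is strictly convex. Let $\gamma^*(v)=\max_{\alpha\in[0,1]}\{\alpha v-\gamma(\alpha)\}$. The derivative of $\gamma^*$ is a distribution function, and we assume that it has a density $\varphi$. There are two leading cases.

- *Shannon cost.* Let $\alpha$ be the probability of action 1, and let $\gamma(\alpha)=w(\alpha)=\kappa[\alpha\log\alpha+(1-\alpha)\log(1-\alpha)]$ with $\kappa>0$. Receiver pays $\kappa$ times the mutual information between message and action, as in Bloedel and Segal (2021). Here $\gamma^*(v)=\kappa\log(1+e^{v/\kappa})$, and $\varphi$ is logistic.
- *Continuous action.* Let $w=0$. Then $\alpha$ is a quantity with convex cost $\gamma$, and $\varphi$ is the slope of Receiver's response to her posterior mean.

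**Timing.** First, Sender offers a *mechanism*, that is, a nonempty closed menu $\mathcal M\subseteq\mathcal I$. (Closing a menu changes no type's value.) Second, Receiver selects $I\in\mathcal M$ and an effort $e$. With probability $e$, she is exposed to $I$, processes it with her technology, and acts. Otherwise, she acts under $\underline I$. Writing $V_{\mathcal M}=\sup_{I\in\mathcal M}V_I$, her utility is
$$U_{\mathcal M}(c,\lambda)=\max_{e\in[0,1]}\{eV_{\mathcal M}(c)+(1-e)V_{\underline I}(c)-\lambda k(e)\}.\tag{1}$$

## 3 Receiver's attention and action

Receiver's utility determines her expected action, and hence Sender's payoff.

**Lemma 1 (Envelope).** *The function $U_{\mathcal M}(\cdot,\lambda)$ is convex and 1-Lipschitz. Wherever it is differentiable, every best response has expected action $-\partial_cU_{\mathcal M}(c,\lambda)$. Thus, however ties are broken, Sender's payoff is*
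$$W(\mathcal M)=-\iint\partial_cU_{\mathcal M}(c,\lambda)\,g(c|\lambda)\,dc\,dG(\lambda).$$

A mechanism is *optimal* if it maximizes $W$.

A *pattern* is an alternating sequence of signs, such as $(-,+)$ or $(+,-,+)$. A function *displays* a pattern if it takes those strict signs along some increasing sequence of points.

**Definition 1.** A technology is *$d$-ordered* if:

1. $I\mapsto V_I(c)$ is continuous for every $c$;
2. for all $I,J\in\mathcal I$, every pattern of length at most $d$ that $V_J-V_I$ displays is also displayed by $J-I$.

Continuity ensures that best responses exist. For $d=1$, the second condition says that more information never hurts. For $d=2$, it adds that single crossing of two policies passes to their values. For $d=3$, it also covers policies that cross twice.

A density $\varphi$ is $\mathrm{PF}_d$ if $\det[\varphi(x_i-z_j)]_{i,j\le m}\ge0$ for all $m\le d$ and all increasing sequences $(x_i)$ and $(z_j)$. Log-concave densities are $\mathrm{PF}_2$. The logistic and normal densities are $\mathrm{PF}_d$ for every $d$ (Schoenberg, 1951; Karlin, 1968).

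**Proposition 1.** *Technology A is $d$-ordered for every $d$. Technology B is $d$-ordered if $\varphi$ is $\mathrm{PF}_d$. In particular, the Shannon technology is $d$-ordered for every $d$.*

The intuition is that a receiver with a higher outside option acts less often, so her decision depends on a higher part of the distribution of posterior means. Processing costs move and blur the part that matters to each type, but they preserve the order of these parts.

## 4 Equivalence between persuasion mechanisms and windows

Let $R=[0,x_0]\times[x_0,1]$. For $(\ell,h)\in R$, a policy $I$ is *confined to* $[\ell,h]$ if $I(\ell)=0$ and $I(h)=h-x_0$. Equivalently, its posterior mean lies in $[\ell,h]$ almost surely.

**Definition 2.** The *window* $J_{\ell,h}$ is the pointwise supremum of the policies confined to $[\ell,h]$. An *upper censorship* is a window with $\ell=0$.

The supremum is itself a policy confined to $[\ell,h]$, and it increases as the interval widens. We have $J_{0,1}=\overline I$, and $J_{\ell,h}=\underline I$ if $\ell=x_0$ or $h=x_0$. With states $\{0,1\}$, a window is the binary signal with posterior means $\ell$ and $h$.

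**Lemma 2 (Windows).** *Let $J=J_{\ell,h}$ and $I\in\mathcal I$.*

1. *$\|J-J_{\ell',h'}\|\le\max\{|\ell-\ell'|,|h-h'|\}$ for all $(\ell',h')\in R$.*
2. *$J-I$ does not display $(+,-,+)$. If $I(\ell)=0$, it does not display $(-,+)$. If $I(h)=h-x_0$, it does not display $(+,-)$.*
3. *Let the prior have a positive density, and define $\theta_1$ and $\theta_2$ by $\mathbb E[\theta|\theta\le\theta_1]=\ell$ and $\mathbb E[\theta|\theta\ge\theta_2]=h$. If $\theta_1\le\theta_2$, then $J$ pools $[0,\theta_1]$, reveals $(\theta_1,\theta_2)$, and pools $[\theta_2,1]$. Otherwise, $J$ is the binary signal with posterior means $\ell$ and $h$.*

The next result is the main step of the analysis. It says that Sender can serve any interval of types with one window without tempting the other types.

**Lemma 3 (Exchange).** *Let the technology be 3-ordered, $\mathcal M$ be a mechanism, and $-\infty\le q\le p<\infty$ with $p$ real. There exists a window $J$ such that*
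$$V_J\ge V_{\mathcal M}\ \text{ on }[q,p],\qquad V_J\le V_{\mathcal M}\ \text{ outside }(q,p).$$
*If $q=-\infty$, then $J$ can be chosen to be an upper censorship, and a 2-ordered technology suffices.*

A window can fail the requirement in three ways. It can be too poor for a type in the interval, too attractive for a type below it, or too attractive for a type above it. Lemma 2 implies that no window fails in all three ways. The Knaster–Kuratowski–Mazurkiewicz lemma then delivers a window that fails in none.

Two mechanisms are *equivalent* if they have the same function $V_{\mathcal M}$. By (1) and Lemma 1, equivalent mechanisms give every type the same utility and the same optimal efforts. For each $\lambda$, they induce the same expected action at all but countably many $c$. A *chain* is a menu of windows whose pairs $(\ell,h)$ form a closed subset of $R$ that is totally ordered coordinatewise.

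**Theorem 1.** *Let the technology be 3-ordered. Every mechanism is equivalent to a chain. Within a chain, if $c$ strictly prefers the higher of two windows, then every $c'>c$ weakly prefers it.*

Each item in a menu is thus described by its worst news, $\ell$, and its best news, $h$. Skeptical types choose sources with stronger good news and weaker bad news.

If $C\equiv0$, then $V_I(c)=I(c)+x_0-c$ depends on $I$ only through $I(c)$. A chain is then equivalent to its upper envelope, which is the equivalence of KMZL and Dall'Ara (2024). This last step is the one that fails with flexible attention.

## 5 Optimality properties of windows

### 5.1 Optimal mechanisms

**Definition 3.** The type distribution is *$n$-peaked* if there are points
$$-\infty=q_1<p_1\le q_2\le p_2\le\dots\le q_n\le p_n<q_{n+1}=\infty$$
such that, for every $\lambda$ and $j$, the density $g(\cdot|\lambda)$ is nondecreasing on $(q_j,p_j)$ and nonincreasing on $(p_j,q_{j+1})$.

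The density need not be continuous. Assumption 1 in Dall'Ara (2024) implies the case $n=1$.

**Theorem 2.** *Let the technology be 3-ordered.*

1. *For every type distribution, some chain is an optimal mechanism.*
2. *If the type distribution is $n$-peaked, some optimal mechanism consists of at most $n$ windows, one of which is an upper censorship.*
3. *If the type distribution is 1-peaked, a single upper censorship is an optimal mechanism. This part requires only a 2-ordered technology.*

For intuition, suppose that $g$ is smooth. Integration by parts turns Sender's payoff into the integral of $U_{\mathcal M}$ against $\partial_cg$. Sender therefore wants to give utility to the types at which the density rises and to withhold it from the others. Lemma 3 does both, with one window for each rising interval.

Part 2 reduces a search over all menus of signals to a choice of $2n-1$ numbers. Part 3 shows that a single-peaked audience should face one censored signal under Shannon costs and under every cost in Technology A. The same holds for continuous actions with log-concave $\varphi$, which includes quadratic $\gamma$. Theorem 2 of Dall'Ara (2024) obtains this conclusion for $C\equiv0$.

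### 5.2 The value of screening

Let $W^*$ be Sender's payoff from an optimal mechanism, and let $W^1=\sup_{I\in\mathcal I}W(\{I\})$.

**Theorem 3.**

1. *If the technology is 3-ordered and the type distribution is $n$-peaked, then $W^*\le nW^1$.*
2. *For every prior, $n\ge2$, and $\eta\in(0,1)$, there exist a cost in Technology A and an $n$-peaked distribution, with free effort, such that $W^*>(n-\eta)W^1$. In this environment, no mechanism with fewer than $n$ signals is optimal.*

In the construction for part 2, each of $n$ groups is meant to follow its own decision rule. A menu keeps these rules apart. A single signal that allows the rules of two groups also allows their mixtures. The less skeptical group prefers one such mixture, under which it rarely acts.

The cost in that construction is designed for the purpose. The next result shows that screening also matters under the standard cost.

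**Proposition 2.** *Consider the Shannon technology with free effort. Let the density be $n$-peaked, vanish outside $[0,1]$, and be strictly monotone within $(0,1)$ on each interval in Definition 3. Then $W^*>W^1$ unless a single window is an optimal mechanism.*

**Example 1.** Let $\theta$ be uniform, and let $g$ be a bounded 2-peaked density as in Proposition 2. Suppose that $g$ puts mass at least $\frac13-\eta$ on $[\frac58-\eta,\frac58]$ and at least $\frac23-\eta$ on $[\frac78-\eta,\frac78]$. If $\eta$ is small, then $W^*>W^1$ for all sufficiently small $\kappa>0$. With costless attention, $W^*=W^1$ by KMZL.

## 6 Discussion and interpretation

The results separate two reasons why one signal may suffice. With all-or-nothing attention, one signal suffices for every audience, because a menu can be merged at no loss. With flexible attention, merging can be costly, and the shape of the audience matters. A provider facing a single-peaked audience needs one source. A provider facing a polarized, two-peaked audience may strictly prefer two sources, but gains nothing from a third.

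The analysis has four limits.

- The cost of effort is private, but the processing technology is common to all types. Parts 2 and 3 of Theorem 2 also require turning points that do not depend on $\lambda$. Theorem 1 and part 1 of Theorem 2 do not.
- With more than two states, we do not cover costs that depend on the entire posterior about the state, as in Lipnowski, Mathevet, and Wei (2020). The information policy does not determine the value of a signal under such costs.
- The type is independent of the state.
- Mechanisms are menus of signals. We do not study the coordination mechanisms in the appendix of Dall'Ara (2024), which draw a signal at random and inform Receiver about the draw before she chooses effort.

## 7 Conclusion

Flexible attention makes screening valuable in persuasion, but optimal mechanisms remain simple. Sender needs only windows, and at most one for each peak of the type density. The number of peaks is also the exact worst-case value of screening. The worst-case value under Shannon costs, and the optimal mechanism when the processing cost is itself private, remain open.

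## Appendix A: Preliminaries

We use two published results.

**Fact 1** (Karlin, 1968, Chapter 5, Theorem 3.1). *Let $\varphi$ be a $\mathrm{PF}_d$ density, and let $f$ be continuous with compact support and at most $d-1$ sign changes. Then $z\mapsto\int f(x)\varphi(x-z)\,dx$ has no more sign changes than $f$. If it is not identically zero and has as many, its signs occur in the same order as those of $f$.*

It follows that any pattern of length $m\le d$ displayed by this integral is displayed by $f$. Indeed, if $f$ does not display the pattern, then $f$ has at most $m-1$ sign changes. The integral has at least $m-1$. So both have exactly $m-1$, in the same order, which is a contradiction.

**Fact 2** (Knaster, Kuratowski, and Mazurkiewicz, 1929). *Assign a closed subset of a triangle to each of its vertices. If every face, including the vertices and the triangle itself, is covered by the sets of its vertices, then the three sets have a common point.*

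The next lemma is a revealed-preference argument.

**Lemma A.1.** *Let $f_1,f_2$ be real functions on $Y\subseteq\mathbb R$, and let $u_j(t)=\sup_{y\in Y}\{f_j(y)+ty\}$ be finite on $T\subseteq\mathbb R$. Every pattern displayed by $u_1-u_2$ on $T$ is displayed by $f_1-f_2$. The same holds for $u_j(t)=\inf_{y\in Y}\{f_j(y)-ty\}$.*

*Proof.* Let $u_1-u_2$ display the pattern at $t_1<\dots<t_m$. At $t_i$, let $j$ index the larger function and $j'$ the smaller. Choose $y_i$ with $f_j(y_i)+t_iy_i>u_{j'}(t_i)$. Then $f_j(y_i)>f_{j'}(y_i)$. The roles of $j$ and $j'$ are reversed at $t_{i+1}$, so
$$f_j(y_i)+t_iy_i>f_{j'}(y_{i+1})+t_iy_{i+1},\qquad f_{j'}(y_{i+1})+t_{i+1}y_{i+1}>f_j(y_i)+t_{i+1}y_i.$$
Adding these inequalities gives $(t_{i+1}-t_i)(y_{i+1}-y_i)>0$. Hence $y_1<\dots<y_m$. For the infimum, apply this argument to $-f_1$ and $-f_2$. ∎

## Appendix B: Proofs

### B.1 Proofs for Section 3

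**Proof of Lemma 1.** Fix $\lambda$. A plan specifies a policy, an effort $e$, and expected actions $P$ and $P_0$ with and without exposure. Its payoff is affine in $c$, with slope $-(eP+(1-e)P_0)\in[-1,0]$. The function $U_{\mathcal M}(\cdot,\lambda)$ is the supremum of these affine functions, so it is convex and 1-Lipschitz. The slope of a best response at $c$ is a subgradient at $c$. A convex function is differentiable outside a countable set, which has probability zero under $g(\cdot|\lambda)$. ∎

**Proof of Proposition 1.** Write $Q=1-P$. We have $V_I(c)+c=\max_Q\{S_I(1-Q)+cQ\}$. By Lemma A.1, every pattern of $V_J-V_I$ is a pattern of $S_J-S_I$ as a function of $Q$.

*Technology A.* Receiver's action is a garbling of what she learns, and $C$ is nondecreasing. So she can learn only which action to take. Describe such a rule by $P=\mathbb E[a]$ and $y=\mathbb E[a(\theta-x_0)]$. A rule with $y<0$ is dominated by acting with probability $P$ without information. For $y\ge0$, the rule has policy
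$$K_{P,y}(x)=\max\{0,\ y+(1-P)(x-x_0),\ x-x_0\}.$$
We have $K_{P,y}\le I$ if and only if $y\le Y_I(P)$, where
$$Y_I(P)=\inf_{x\in\mathbb R}\{I(x)-(1-P)(x-x_0)\}=Qx_0+\inf_{x\in\mathbb R}\{I(x)-Qx\}.\tag{2}$$
The function $Y_I$ is nonnegative, concave, and upper semicontinuous. Therefore
$$S_I(P)=x_0P+\max_{0\le y\le Y_I(P)}\{y-C(K_{P,y})\},$$
which is upper semicontinuous because $C$ is lower semicontinuous.

If $S_J(P)>S_I(P)$, then $Y_J(P)>Y_I(P)$, and symmetrically. So every pattern of $S_J-S_I$ in $Q$ is a pattern of $Y_J-Y_I$ in $Q$. By (2) and Lemma A.1, it is a pattern of $J-I$.

For continuity, let $\|I-J\|\le\varepsilon$, so that $Y_J\ge Y_I-\varepsilon$. If $(P,y)$ is feasible under $I$, then $(P,(y-\varepsilon)_+)$ is feasible under $J$ and costs no more. By symmetry, $|V_I-V_J|\le\varepsilon$.

*Technology B.* Let $\Phi_I(z)=\mathbb E[\gamma^*(X-z)]$, where $X$ is the posterior mean under $I$. We claim that
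$$S_I(P)=w(P)+\inf_{z\in\mathbb R}\{\Phi_I(z)+zP\}.\tag{3}$$
The inequality $\le$ follows from $\alpha X-\gamma(\alpha)\le\gamma^*(X-z)+z\alpha$. If $P\in(0,1)$, the intermediate value theorem gives $z$ with $\mathbb E[(\gamma^*)'(X-z)]=P$, and $\alpha=(\gamma^*)'(X-z)$ attains the bound. If $P=0$ or $P=1$, the constant rule attains the limit of the bound as $z\to\infty$ or $z\to-\infty$, respectively. This proves (3), which also shows that $S_I$ is upper semicontinuous.

On $[0,1]$, the function $X\mapsto\gamma^*(X-z)$ differs from $\int_0^1(X-x)_+\varphi(x-z)\,dx$ by an affine function. Since $\mathbb E(X-x)_+=I(x)+x_0-x$, we obtain
$$\Phi_J(z)-\Phi_I(z)=\int(J-I)(x)\,\varphi(x-z)\,dx.\tag{4}$$
Equations (3) and (4) give $|V_J-V_I|\le\|J-I\|$.

Write the infimand in (3) as $(\Phi_I(z)+z)-Qz$. By Lemma A.1, every pattern of $S_J-S_I$ in $Q$ is a pattern of $\Phi_J-\Phi_I$. If its length is at most $d$, it is a pattern of $J-I$ by (4) and Fact 1. ∎

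### B.2 Proofs for Section 4

**Proof of Lemma 2.**

*Part 1.* Let $\varepsilon$ be the right-hand side, and let $K=\max\{\underline I,J-\varepsilon\}\in\mathcal I$. The functions $J(x)$ and $J(x)-(x-x_0)$ are 1-Lipschitz and vanish at $\ell$ and $h$, respectively. Hence $K$ is confined to $[\ell',h']$, and $J-\varepsilon\le K\le J_{\ell',h'}$. The reverse bound is symmetric.

*Part 2.* Since $J=\underline I$ outside $(\ell,h)$, every point at which $J>I$ lies in $(\ell,h)$. Suppose that $J-I$ displays $(+,-,+)$ at $x_1<x_2<x_3$. Let $K$ equal $\max\{J,I\}$ on $[x_1,x_3]$ and $J$ elsewhere. By continuity, $K=J$ near $x_1$ and $x_3$. So $K$ is locally convex, and hence convex. It belongs to $\mathcal I$ and is confined to $[\ell,h]$. But $K(x_2)>J(x_2)$, which contradicts the definition of $J$.

If $I(\ell)=0$ and $J-I$ displays $(-,+)$ at $x_2<x_3$, use the same construction on $(-\infty,x_3]$. Then $K(\ell)=0$, and the same contradiction follows. The last claim is symmetric.

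*Part 3.* If $\theta_1\le\theta_2$, the policy of the stated signal is confined to $[\ell,h]$. It equals $\overline I$ on $[\theta_1,\theta_2]$ and is affine on $[\ell,\theta_1]$ and on $[\theta_2,h]$. By convexity, it lies above every policy confined to $[\ell,h]$.

If $\theta_1>\theta_2$, consider the signal that reveals whether $\theta$ exceeds a threshold in $(\theta_2,\theta_1)$. Its two posterior means lie below $\ell$ and above $h$, so it can be garbled to the stated binary signal. The policy of that signal is affine on $[\ell,h]$, so it lies above every policy confined to $[\ell,h]$. ∎

**Proof of Lemma 3.** Write $V=V_{\mathcal M}$, and identify a point of $R$ with its window $J$. First let $q$ be finite, and define
$$\begin{aligned}
E_0&=\{J\mid V_J\ge V\text{ on }[q,p]\},\\
E_-&=\{J\mid V_J\le V\text{ on }(-\infty,q]\},\\
E_+&=\{J\mid V_J\le V\text{ on }[p,\infty)\}.
\end{aligned}$$
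These sets are closed, by part 1 of Lemma 2 and continuity of the technology. We need a point in all three.

*Step 1: Covering.* Suppose that $J\notin E_0$. Then there are $c_2\in[q,p]$ and $I\in\mathcal M$ with $V_J(c_2)<V_I(c_2)$.

- If also $J\notin E_-$, there is $c_1\le q$ with $V_J(c_1)>V(c_1)\ge V_I(c_1)$. Necessarily $c_1<c_2$.
- If also $J\notin E_+$, there is likewise $c_3>c_2$ with $V_J(c_3)>V_I(c_3)$.

The resulting pattern of $V_J-V_I$ is displayed by $J-I$, because the technology is 3-ordered. Every policy satisfies $I(0)=0$ and $I(1)=1-x_0$. Part 2 of Lemma 2 therefore implies that:

- $E_0\cup E_-\cup E_+$ covers $R$;
- $E_0\cup E_+$ covers the side $\ell=0$;
- $E_0\cup E_-$ covers the side $h=1$.

Moreover, $V_{\underline I}\le V\le V_{\overline I}$. So the corner $(0,1)$ lies in $E_0$, and the sides $\ell=x_0$ and $h=x_0$ lie in $E_-\cap E_+$.

*Step 2: A common point.* Map the triangle of probability vectors $(\beta_0,\beta_-,\beta_+)$ continuously into $R$ by
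$$\ell=x_0\min\{1,2\beta_-\},\qquad h=1-(1-x_0)\min\{1,2\beta_+\}.$$
The vertex $\beta_0=1$ maps to $(0,1)$. The edge $\beta_-=0$ maps into the side $\ell=0$, and the edge $\beta_+=0$ maps into the side $h=1$. On the edge $\beta_0=0$, one of $\beta_-$ and $\beta_+$ is at least $1/2$, so $\ell=x_0$ or $h=x_0$. By Step 1, the preimages of $E_0$, $E_-$, and $E_+$ satisfy the hypothesis of Fact 2. Hence the three sets intersect.

*Step 3: The case $q=-\infty$.* Define $E_0$ and $E_+$ in the same way, and restrict them to the side $\ell=0$. They are closed and contain $h=1$ and $h=x_0$, respectively. They cover this side by the argument of Step 1, which here uses only a pattern of length 2. The side is connected, so they intersect. ∎

**Proof of Theorem 1.** Let $Z=\{(\ell,h)\in R\mid V_{J_{\ell,h}}\le V_{\mathcal M}\text{ on }\mathbb R\}$, which is closed. Lemma 3 with $q=p=c$ shows that, for every $c$, some window in $Z$ attains $V_{\mathcal M}(c)$.

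Regard the points of $Z$ as intervals. By compactness, each is contained in an interval of $Z$ that is maximal under inclusion. Widening a window raises its value, so the maximal intervals also attain $V_{\mathcal M}$. Two distinct maximal intervals are not nested, so they satisfy $(\ell-\ell')(h-h')\ge0$. This inequality passes to the closure of the set of maximal intervals, which lies in $Z$. That closure is a chain equivalent to $\mathcal M$.

Finally, let $J=J_{\ell,h}$ and $J'=J_{\ell',h'}$ with $\ell\le\ell'$ and $h\le h'$. Then $J(h')=h'-x_0$. By part 2 of Lemma 2, $J'-J$ does not display $(+,-)$. Hence neither does $V_{J'}-V_J$. ∎

### B.3 Proofs for Section 5

**Proof of Theorem 2.**

*Step 1: Existence.* Suppose that $V_{\mathcal M_m}\to V_{\mathcal M}$ pointwise. Then $U_{\mathcal M_m}\to U_{\mathcal M}$ pointwise by (1). These functions are convex and 1-Lipschitz in $c$, so for each $\lambda$ their derivatives converge almost everywhere. By dominated convergence, $W(\mathcal M_m)\to W(\mathcal M)$.

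The nonempty closed subsets of $R$ form a compact space in the Hausdorff metric. For each $c$, the map $(\ell,h)\mapsto V_{J_{\ell,h}}(c)$ is continuous, so its maximum over a subset is continuous on this space. Hence $W$ attains a maximum among menus of windows. By Theorem 1, this maximum is $W^*$ and is attained by a chain. This proves part 1.

*Step 2: Replacement.* Let the distribution be $n$-peaked, and let $\mathcal M$ be any mechanism. Apply Lemma 3 to $\mathcal M$ and each interval $[q_j,p_j]$ to obtain windows $J_1,\dots,J_n$, with $J_1$ an upper censorship. Let $\hat{\mathcal M}=\{J_1,\dots,J_n\}$.

On $[q_j,p_j]$, we have $V_{\hat{\mathcal M}}\ge V_{J_j}\ge V_{\mathcal M}$. Each interval $[p_j,q_{j+1}]$ is disjoint from every $(q_i,p_i)$, so $V_{\hat{\mathcal M}}\le V_{\mathcal M}$ there. Fix $\lambda$, and let $D=U_{\hat{\mathcal M}}(\cdot,\lambda)-U_{\mathcal M}(\cdot,\lambda)$. The right-hand side of (1) is nondecreasing in $V_{\mathcal M}(c)$. Therefore
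$$D\ge0\text{ on }[q_j,p_j],\qquad D\le0\text{ on }[p_j,q_{j+1}],\qquad D(p_j)=0.$$

*Step 3: Sender gains.* Conditional on $\lambda$, Lemma 1 and Fubini's theorem express Sender's gain as
$$-\int D'(c)\,g(c|\lambda)\,dc=\int_0^\infty\Big(-\int_{\{c\,\mid\, g(c|\lambda)>\tau\}}D'(c)\,dc\Big)d\tau.\tag{5}$$
Fix $\tau>0$ and one of the $2n$ intervals in Definition 3. Within that interval, the set $\{g(\cdot|\lambda)>\tau\}$ is either empty or a bounded interval with endpoints $p_j$ and some $b$.

- On a rising interval, it contributes $D(b)-D(p_j)=|D(b)|$.
- On a falling interval, it contributes $D(p_j)-D(b)=|D(b)|$.

So (5) is nonnegative, and $W(\hat{\mathcal M})\ge W(\mathcal M)$. Taking $\mathcal M$ to be optimal proves part 2.

If $n=1$, Steps 2 and 3 need only a 2-ordered technology. They show that every mechanism is weakly dominated by an upper censorship. The function $h\mapsto W(\{J_{0,h}\})$ is continuous by the first paragraph of Step 1, so it attains a maximum. This proves part 3. ∎

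**Proof of Theorem 3, part 1.** Let $\mathcal M=\{I_1,\dots,I_m\}$, so that $U_{\mathcal M}=\max_jU_{\{I_j\}}$. For each $\lambda$ and almost every $c$, all these functions are differentiable in $c$, and $\partial_cU_{\mathcal M}$ equals one of the derivatives $\partial_cU_{\{I_j\}}$. All the derivatives are nonpositive. Hence
$$W(\mathcal M)\le\sum_{j=1}^mW(\{I_j\})\le mW^1.\tag{6}$$
Part 2 of Theorem 2 gives $W^*\le nW^1$. ∎

**Proof of Theorem 3, part 2.** We use the notation $K_{P,y}$ and $Y_I$ from the proof of Proposition 1.

*Step 1: The environment.* Fix $0<\varepsilon<1/(8(n+1))$. Let $P_m=\varepsilon^m$ for $m=1,\dots,2n$, and for $i=1,\dots,n$ let
$$s_{2i-1}=iP_{2i-1}+\tfrac14P_{2i},\qquad s_{2i}=(i+\tfrac12)P_{2i}.$$
Let $y^*=\min_mY_{\overline I}(P_m)$, which is positive because the prior is nondegenerate. Let $K_m=K_{P_m,y^*}\in\mathcal I$.

For small $\delta>0$, set $C(\underline I)=0$ and, for $K\ne\underline I$,
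$$C(K)=\min\{y^*-\delta s_m\mid K\le K_m\},$$
where the minimum of the empty set is $\infty$. This cost is nonnegative, nondecreasing, and lower semicontinuous.

Effort is free, and the outside option is $c=x_0+\delta t$. In *group* $i$, $t$ is uniform on $[i,i+\delta]$. Group $i$ has probability $1/(NP_{2i-1})$, where $N$ is the normalizing constant. This density is $n$-peaked. In what follows, $\delta$ is small given $\varepsilon$, and the $O(\delta)$ terms are uniform over policies and types.

*Step 2: Best responses.* The best rule with $y=0$ has $P=0$ and payoff 0. Say that a rule $(P,y)$ with $y>0$ has *mode* $m$ if $m$ attains the minimum that defines its cost. Such a rule satisfies
$$y\le Y_{K_m}(P)=y^*\min\Big\{\frac P{P_m},\frac{1-P}{1-P_m}\Big\}.\tag{7}$$
Its payoff is $\delta(s_m-tP-r)$, where $r=(y^*-y)/\delta\ge0$.

If this payoff is nonnegative, then $r\le s_m$, and (7) gives $P=P_m+O(\delta)$. For a type in group $i$, the payoff divided by $\delta$ is then
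$$\pi_i(m)-r+O(\delta),\qquad\text{where }\pi_i(m)=s_m-iP_m.$$
Using $s_m\le(n+1)P_m$, we have:

- $\pi_i(m)\le-P_m/2$ for $m<2i-1$;
- $\pi_i(2i-1)=P_{2i}/4$ and $\pi_i(2i)=P_{2i}/2$;
- $\pi_i(m)\le s_m<P_{2i}/8$ for $m>2i$.

In particular, group $i$ never uses a mode $m<2i-1$.

*Step 3: A menu.* Offer $\{K_1,K_3,\dots,K_{2n-1}\}$. Suppose that a rule of mode $m$ is feasible under the item $K_{m'}$ and has a nonnegative payoff. It satisfies (7) for both $m$ and $m'$, with $y\ge y^*-\delta s_m$. So $P$ is within $O(\delta)$ of both $P_m$ and $P_{m'}$, and $m=m'$. Hence only odd modes are used.

The rule $(P_{2i-1},y^*)$ gives group $i$ at least $\delta(P_{2i}/4+O(\delta))$. This exceeds the payoff from no information and from every other odd mode. So group $i$ uses mode $2i-1$, and
$$NW^*\ge n-O(\delta).$$

*Step 4: A single signal.* Fix $I\in\mathcal I$. Suppose that a type in group $i$ best responds with a rule $(P,y)$ of mode $2i-1$, and that a type in group $j>i$ best responds with a rule $(P',y')$ of mode $2j-1$. Let $r$ and $r'$ be the corresponding values from Step 2. Then $P'<P_{2i}<P$ and $r'\le s_{2j-1}<P_{2i}/8$.

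Since $Y_I$ is concave, the rule $(P_{2i},\min\{y,y'\})$ is feasible under $I$. Its policy lies below $K_{2i}$, so it costs at most $y^*-\delta s_{2i}$. It therefore gives the first type at least
$$\delta\big(P_{2i}/2-r-r'+O(\delta)\big).$$
Her own rule gives her $\delta(P_{2i}/4-r+O(\delta))$, which is strictly less. This is a contradiction.

Thus, for at most one $i$ does group $i$ contain a type who uses mode $2i-1$. In every other group $i$, each type acts with probability at most $P_{2i}+O(\delta)=\varepsilon P_{2i-1}+O(\delta)$. Hence
$$NW^1\le1+n\varepsilon+O(\delta).$$
Choosing $\varepsilon$ small and then $\delta$ small gives $W^*>(n-\eta)W^1$. By (6), a mechanism with fewer than $n$ signals yields at most $(n-1)W^1<W^*$. ∎

**Proof of Proposition 2.** The supremum $W^1$ is attained, because $\mathcal I$ is compact and $I\mapsto W(\{I\})$ is continuous. Suppose that $W^*=W^1$, so that some $\{I\}$ is optimal. If $V_I=V_{\underline I}$, then the window $\underline I$ is optimal. Otherwise, we show that $I$ is a window.

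*Step 1: $V_I$ agrees with the value of a window on an interval.* Construct $J_1,\dots,J_n$ and $D$ from $\mathcal M=\{I\}$ as in the proof of Theorem 2. Suppose that $D\neq0$ at some point of $(0,1)$. Then $D\ne0$ on an open interval on which $g$ is strictly monotone. The levels $\tau$ whose endpoint $b$ lies in that interval have positive measure, so (5) is positive. This contradicts optimality. Hence $V_I=\max_jV_{J_j}$ on $(0,1)$.

Under the Shannon cost, $V_{\underline I}(c)=(x_0-c)_+$, and $V_I=V_{\underline I}$ outside $(0,1)$. The nonempty open set $\{V_I>V_{\underline I}\}$ is therefore covered by the finitely many closed sets $\{V_I=V_{J_j}\}$. So there are a window $J$ and an open interval $O$ on which $V_I=V_J>V_{\underline I}$.

*Step 2: $I=J$.* Since $w(P)=\gamma(P)=\sup_v\{vP-\gamma^*(v)\}$, maximizing first over $\alpha$ and setting $z=c-v$ gives
$$V_I(c)=\sup_{z\in\mathbb R}\{\Phi_I(z)-\gamma^*(c-z)\}.$$
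This is a form of the logit representation of Matějka and McKay (2015). The maximand tends to $0$ as $z\to\infty$ and to $x_0-c$ as $z\to-\infty$. So the supremum is attained for every $c\in O$, and the same is true for $J$.

At a point $c\in O$ at which $V_I$ is differentiable, a maximizer satisfies $(\gamma^*)'(c-z)=-V_I'(c)$. This equation determines a unique $z(c)$, which is the same for $I$ and $J$. Therefore $\Phi_I(z(c))=\Phi_J(z(c))$. The function $z(c)$ is strictly increasing, because $-V_I'$ is nonincreasing. Thus the real-analytic function $\Phi_J-\Phi_I$ has uncountably many zeros, and it vanishes identically.

The Fourier transform of $\varphi$ is nonzero near the origin. By (4), the Fourier transform of $J-I$ vanishes near the origin. That transform is entire, because $J-I$ has compact support. Hence $I=J$. ∎

**Proof for Example 1.** First let attention be costless. Call the two concentrations of types the low group and the high group. The signal that reports which of $[0,\frac12)$, $[\frac12,\frac34)$, and $[\frac34,1]$ contains $\theta$ has posterior means $\frac14$, $\frac58$, and $\frac78$. It yields at least
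$$\tfrac13\cdot\tfrac12+\tfrac23\cdot\tfrac14-O(\eta)=\tfrac13-O(\eta).$$

Now consider a window. Under any signal, type $c$ acts with probability at most $2(1-c)$.

- If $h<\frac78-\eta$, the high group never acts. The window yields at most $\frac13\cdot\frac34+O(\eta)=\frac14+O(\eta)$.
- If $h\ge\frac78-\eta$, the message with mean $h$ has probability at most $\frac14+2\eta$. By part 3 of Lemma 2 and $\ell\le\frac12$, a type $c$ in the low group acts only after this message or after a revealed state above $c$. She therefore acts with probability at most $\frac38+O(\eta)$. The window yields at most $\frac13\cdot\frac38+\frac23\cdot\frac14+O(\eta)=\frac7{24}+O(\eta)$.

For small $\eta$, the three-message signal thus beats every window by a fixed margin.

A Shannon cost changes each $V_I$ by at most $\kappa\log2$. By integration by parts, it changes $W(\{I\})$ by at most $\kappa\log2$ times the total variation of $g$, uniformly in $I$. Hence no single window is optimal for small $\kappa$, and Proposition 2 gives $W^*>W^1$. ∎

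## References

Bloedel, A. W., and I. Segal (2021). Persuading a rationally inattentive agent. Working paper.

Candogan, O., and P. Strack (2023). Optimal disclosure of information to privately informed agents. *Theoretical Economics* 18, 1225–1269.

Dall'Ara, P. (2024). Persuading an inattentive and privately informed receiver. arXiv:2408.01250.

Feng, Y., C.-J. Ho, W. Tang, and T. Wei (2026). Less rational, more transparent: Censorship as (robustly) optimal disclosure. arXiv:2611.29456.

Gentzkow, M., and E. Kamenica (2016). A Rothschild–Stiglitz approach to Bayesian persuasion. *American Economic Review* 106(5), 597–601.

Guo, Y., and E. Shmaya (2019). The interval structure of optimal disclosure. *Econometrica* 87, 653–675.

Kamenica, E., and M. Gentzkow (2011). Bayesian persuasion. *American Economic Review* 101, 2590–2615.

Karlin, S. (1968). *Total Positivity*, Volume I. Stanford University Press.

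Karlin, S., and W. J. Studden (1966). *Tchebycheff Systems: With Applications in Analysis and Statistics*. Interscience.

Knaster, B., C. Kuratowski, and S. Mazurkiewicz (1929). Ein Beweis des Fixpunktsatzes für $n$-dimensionale Simplexe. *Fundamenta Mathematicae* 14, 132–137.

Kolotilin, A. (2018). Optimal information disclosure: A linear programming approach. *Theoretical Economics* 13, 607–635.

Kolotilin, A., T. Mylovanov, and A. Zapechelnyuk (2022). Censorship as optimal persuasion. *Theoretical Economics* 17, 561–585.

Kolotilin, A., T. Mylovanov, A. Zapechelnyuk, and M. Li (2017). Persuasion of a privately informed receiver. *Econometrica* 85, 1949–1964.

Lipnowski, E., L. Mathevet, and D. Wei (2020). Attention management. *American Economic Review: Insights* 2, 17–32.

Matějka, F., and A. McKay (2015). Rational inattention to discrete choices: A new foundation for the multinomial logit model. *American Economic Review* 105, 272–298.

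Mensch, J., and K. Malik (2023). Posterior-mean separable costs of information acquisition. arXiv:2311.09496.

Ravid, D., A.-K. Roesler, and B. Szentes (2022). Learning before trading: On the inefficiency of ignoring free information. *Journal of Political Economy* 130, 346–387.

Romanyuk, G., and A. Smolin (2019). Cream skimming and information design in matching markets. *American Economic Journal: Microeconomics* 11(2), 250–276.

Schoenberg, I. J. (1951). On Pólya frequency functions I. *Journal d'Analyse Mathématique* 1, 331–374.

Wei, D. (2021). Persuasion under costly learning. *Journal of Mathematical Economics* 94, 102451.
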